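# Optimal Pass–Memory Trade-offs for Streaming Diameter Parameterized by Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, how many passes are needed to compute the diameter of an $n$-vertex graph with vertex cover number at most $k$ in the Adjacency List streaming model. The answer holds for all $n$ and $k$ and for every memory size $s\ge Ck\log n$, where $C$ is an absolute constant. It is $\Theta(\lceil\Phi/s\rceil)$, where $\Phi$ is an explicit function that grows from $\Theta(nk)$ for $n\le 2^{k/2}$ to $\Theta(2^k/\sqrt k)$ for $n\ge 2^k$. Our algorithms are deterministic and are not given a vertex cover. They improve both algorithms of Oostveen and van Leeuwen. The matching lower bound holds for randomized algorithms that know a vertex cover, already for split graphs of diameter 2 or 3.

We also show that the diameter of an arbitrary graph can be computed from an arbitrarily ordered edge stream in $p$ passes and $O(n^2/p+n\log n)$ bits. This is optimal for all $p\le n/\log n$.

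## 1 Introduction

A streaming algorithm reads the edges of a graph sequentially, possibly several times, and has too little memory to keep them all [13]. Finding the largest distance between two vertices (Diameter) is expensive in this setting: with $p$ passes, $\Omega(n^2/p)$ bits are needed on $n$-vertex graphs [23]. Parameterized streaming [9, 10, 11] asks which structural properties of the input reduce such costs.

Oostveen and van Leeuwen [23] identified the vertex cover number as a useful parameter for Diameter, and showed that many other parameters are not. Their main theorem assumes that a vertex cover of size $k$ is in memory. It solves Diameter either with $O(2^kk)$ passes and $O(k\log n)$ bits, or with one pass and $O(2^k+k\log n)$ bits. Without the cover, their one-pass algorithm uses $O(4^k+k\log n)$ bits. In the same streaming model, their constructions give a lower bound of only $\Omega(k^2/p)$ in terms of $k$. This leaves open whether an exponential dependence on $k$ is necessary, and what can be achieved between the two extremes.

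The order of the stream matters here. In the *Edge Arrival* (EA) model, every edge appears once, in arbitrary order. In the *Adjacency List* (AL) model, the adjacency lists appear one after another, so every edge is seen twice. The algorithms of [23] use the AL model. In the EA model, $\Omega(n/p)$ bits are needed even for $k=3$ [23].

**Our Contributions.** For $1\le k\le n$, define
$$
W_k=\binom{k}{\lfloor k/2\rfloor},\qquad \mu=\min\{n,W_k\},\qquad \Phi=\Phi(n,k)=\mu\log\frac{2W_k}{\mu}.
$$
Thus $\Phi=\Theta(nk)$ for $n\le 2^{k/2}$, and $\Phi=W_k=\Theta(2^k/\sqrt k)$ for $n\ge W_k$. Our main result is the following.

**Theorem 1.** *Let $G$ be an $n$-vertex graph with vertex cover number at most $k$, given as an AL stream. For every $p\ge1$, Diameter $[k]$ can be solved deterministically using at most $p$ passes and $O(\Phi/p+k\log n)$ bits of memory. No vertex cover needs to be given.*

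With $O(k\log n)$ bits, the number of passes therefore drops from $O(2^kk)$ to $O(1+2^k/(k^{3/2}\log n))$. With one pass and no given cover, the memory drops from $O(4^k+k\log n)$ to $O(2^k/\sqrt k+k\log n)$. Both bounds improve further when $n$ is small compared to $W_k$. The next theorem shows that $\Phi$ is the right quantity.

**Theorem 2.** *Let $16\le k\le n$. Any randomized $p$-pass algorithm for Diameter $[k]$ in the AL model with error probability at most $1/3$ uses $\Omega(\Phi/p)$ bits of memory. This holds even if the input is an $n$-vertex split graph of diameter 2 or 3, and a vertex cover of size at most $k$ is known in advance.*

**Corollary 3.** *There is a constant $C$ such that, for all $1\le k\le n$ and all $s\ge Ck\log n$, the optimal number of passes for Diameter $[k]$ in the AL model with $s$ bits of memory is $\Theta(\lceil \Phi/s\rceil)$. This holds for deterministic and for randomized algorithms, with or without a given vertex cover.*

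The corollary covers every memory size from the one used in [23] upwards. The main theorem of [23] also mentions Connectivity, but for that problem the same paper already achieves one pass and $O(k\log n)$ bits.

The case $k=n$ of Theorem 1 concerns arbitrary graphs, and there we do not need the AL model.

**Theorem 4.** *For every $p\ge 1$, Diameter on $n$-vertex graphs can be solved deterministically in the EA model using at most $p$ passes and $O(n^2/p+n\log n)$ bits of memory. Conversely, $\Omega(n^2/p)$ bits are necessary even on split graphs in the AL model.*

The previous lower bound for split graphs was $\Omega(n/p)$ [23].

Theorem 1 combines two algorithms. When $n\le2^{k/2}$, we run breadth-first searches (BFS) from all vertices, arranged in several pipelines. A plain pipeline needs at least as many passes as the diameter. We avoid this by storing a maximal subgraph of linear growth, and by shifting the clock of each vertex so that stored edges can be crossed without spending a pass. When $n>2^{k/2}$, we use that only inclusion-minimal neighbourhoods matter. We partition the possible neighbourhoods into two-dimensional grids, in which the minimal ones have short descriptions.

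**Related work.** We are not aware of any earlier improvement of the main theorem of [23]. For general graphs, Chang et al. [8] give pass–memory trade-offs for BFS and for approximating the diameter. Hoppenworth et al. [15] compute single-source shortest paths in $n^{1/3+o(1)}$ passes and near-linear memory.

Several of our ingredients come from elsewhere. Pipelining searches along a walk around a spanning tree is a technique from distributed computing, due to Holzer and Wattenhofer [14] and Peleg et al. [24]. Le Gall and Magniez [22] apply it to segments of the walk, and Hua et al. [16] save a logarithmic factor by encoding differences of distances. All these algorithms need at least as many rounds as the diameter. Storing the sparse part of a graph to shorten Bellman–Ford iterations appears in [8], where sparsity is measured by degree and logarithmic factors are lost. Graphs of linear growth were studied structurally in [7]. We also use greedy spanners [3], potential reweighting [17], and the high-degree rule for Vertex Cover [6]. Products of two chain partitions go back to Katona [19] and Kleitman [20], and it is classical that the subsets of a $k$-set form $2^{\Theta(W_k)}$ antichains [21].

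Our lower bound builds on the reductions from Disjointness in [12, 14, 23], on the bit gadget of Abboud et al. [1], and on the connection between diameter and orthogonal vectors [2, 4, 26].

## 2 Preliminaries

Graphs are simple, undirected and unweighted. The input graph $G=(V,E)$ has $V=[n]$ with $n\ge2$, and $n$ is known. We write $d(u,v)$ for the distance in $G$. For sets, $d(A,B)$ is the smallest distance between an element of $A$ and an element of $B$. A disconnected graph has diameter $\infty$. In Diameter $[k]$, the algorithm receives an integer $k\le n$ such that $G$ has a vertex cover of size at most $k$. Logarithms are binary, and all hidden constants are absolute.

As in [23], the order of the stream is arbitrary but the same in each pass, and computation time is unlimited. Memory is the number of bits kept from one stream item to the next. A remark at the end of Section 3 explains why temporary space does not change our bounds.

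We use the standard estimates $W_j=\Theta(2^j/\sqrt{j+1})$ and $W_{j+1}\le 2W_j$.

**Observation 5.** *We have $\Phi\le nk$ and $\Phi=O(W_k)$. If $n\le 2^{k/2}$, then $\Phi=\Theta(nk)$. If $n>2^{k/2}$, then $k^3=O(\Phi)$.*

*Proof.* The first two bounds follow from $2W_k\le 2^k$ and $\log(2z)\le 2z$. Suppose $n\le2^{k/2}$. For large $k$ we have $W_k\ge2^{3k/4}$, so $\mu=n$ and $\Phi\ge nk/4$. For bounded $k$, also $n$ is bounded, and $\Phi\ge1$. If $n>2^{k/2}$, then $\Phi\ge\mu\ge\min\{2^{k/2},W_k\}$. ∎

The lower bound uses the following communication problem.

> Disj$_N$ (Disjointness)
> *Input:* Alice holds $x\in\{0,1\}^N$ and Bob holds $y\in\{0,1\}^N$.
> *Question:* Is $x_iy_i=0$ for every index $i$?

**Proposition 6** ([18, 25]). *Every randomized protocol for* Disj$_N$ *with error probability at most $1/3$ communicates $\Omega(N)$ bits.*

## 3 Upper Bounds for Diameter

Table 1 lists the algorithms of this section.

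| Range | Passes | Memory (bits) | Model | Theorem |
|---|---|---|---|---|
| all $n,k$; $b\ge\log n$ | $O(1+n/b)$ | $O(b(k+\log n))$ | AL | 12 |
| any graph; $b\ge \log n$ | $O(1+n/b)$ | $O(bn)$ | EA | 12 |
| all $n,k$ | $1$ | $O(\Phi+k\log n)$ | AL | 17 |
| $n>2^{k/2}$; $s\ge k\log n$ | $O(1+\Phi/s)$ | $O(s)$ | AL | 18 |

*Table 1: The algorithms behind Theorems 1 and 4.*

The AL algorithms share the following setup. In the first pass we greedily build a maximal matching. The set $X$ of matched vertices is a vertex cover of size $K\le 2k$. We call the other vertices *outer*. A vertex that is unmatched at the end of its own list has only matched neighbours, so it stays unmatched. Hence, already in the first pass, we know at the end of the list of $v$ whether $v$ is outer. If it is, we have $N(v)$ as a vector of at most $2k$ bits.

Two vertices of $X$ are joined by a *link of length 1* if they are adjacent, and by a *link of length 2* if they have a common outer neighbour. A pair may have both. Every pass, including the first, exhibits all links. A link of length 2 is seen at the end of the list of the outer vertex. An edge inside $X$ is seen at the end of the later of the two lists containing it. Let $Q$ be the simple graph on $X$ whose edges are the linked pairs.

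The *ports* of a vertex $v$ are $v$ itself if $v\in X$, and the neighbours of $v$ otherwise. A shortest path from $v$ to a vertex of $X$ reaches a port of $v$ in at most one step. From there it is a sequence of links, and each link $yz$ in this sequence has length $d(y,z)$. In particular, the links determine all distances within $X$. For $x\in X$ and distinct outer vertices $u,v$,
$$
d(v,x)=1+d(N(v),x),\qquad d(u,v)=2+d(N(u),N(v)).\tag{1}
$$

The graph $G$ is connected if and only if it has no isolated vertex and $Q$ is connected. We test this in the first pass with $O(k\log n)$ bits, by counting the nonempty lists and maintaining a spanning forest $R$ of $Q$. Counting edges shows whether $G$ is complete. From now on we assume that $G$ is connected and not complete, so $R$ is a spanning tree of $Q$.

### 3.1 Pipelined breadth-first search

Fix an integer $b\ge\log n$. We will compute all distances in $O(1+n/b)$ passes, keeping only the largest one found.

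Call a graph *thin* if, for every integer $r\ge1$, each of its balls of radius $r$ has at most $rb$ vertices. Subgraphs of thin graphs are thin. A thin graph on $X$ can have about $Kb/2$ edges, so listing them would cost a logarithmic factor too much. The first lemma avoids this.

**Lemma 7.** *A thin graph $F$ on $X$ can be stored in $O(Kb)$ bits.*

*Proof.* For $j\ge2$, let $F_j$ be a maximal spanning subgraph of $F$ without cycles of length at most $2j$. By maximality, the ends of every edge of $F$ are at distance at most $2j-1$ in $F_j$. If a subgraph of $F_j$ has minimum degree $\delta$, then each of its balls of radius $j$ has at least
$$1+\delta\sum_{i=0}^{j-1}(\delta-1)^i$$
vertices, because the non-backtracking walks of length at most $j$ from the centre have distinct ends.

Let $h=\lceil\log K\rceil+1\le b+1$. For $j=h$ and $\delta\ge3$, the displayed number exceeds $K$. So every subgraph of $F_h$ has a vertex of degree at most 2, and $F_h$ has at most $2K$ edges. We list these edges using $O(K\log K)=O(Kb)$ bits.

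For $j=2$, thinness gives $1+\delta^2\le2b$. So $F_2$ has at most $K\sqrt{2b}$ edges. For each $x$ we store its degree in $F_2$, and we describe each of its neighbours by its rank in the ball of radius $2h-1$ around $x$ in $F_h$. This ball has at most $2hb\le4b^2$ vertices. Hence $F_2$ takes $O(K\log K+K\sqrt b\log(2b))=O(Kb)$ bits.

Finally, the neighbours of $x$ in $F$ lie in the ball of radius 3 around $x$ in $F_2$. We store them as a vector of at most $3b$ bits. ∎

We use one pass to build a maximal thin spanning subgraph $F$ of $Q$, adding each linked pair if the result is still thin. In the next pass we record the distance $d(x,y)\in\{1,2\}$ for each edge $xy$ of $F$. We also record the set $Y$ of all ends of edges of $Q$ that are not in $F$. All of this takes $O(Kb)$ bits. The set $Y$ can be large, but it meets few layers of any BFS.

**Lemma 8.** *For every $c\in V$, the set $\Lambda_c=\{d(c,y):y\in Y\}$ has at most $10K/b$ elements.*

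*Proof.* Let $e$ be an edge of $Q$ that is not in $F$. Then $F+e$ has a ball $B$, with some centre $z$ and radius $r\ge1$, such that $|B|>rb$. As $F$ is thin, some path of length at most $r$ from $z$ uses $e$. So both ends of $e$ are in $B$.

Every vertex of $B$ is within distance $2r$ of $z$ in $G$. Hence the integer interval $I_e=[d(c,z)-2r,\,d(c,z)+2r]$ contains $d(c,x)$ for all $x\in B$. Since $|I_e|\le5r$,
$$
|I_e|\le\frac5b\,\bigl|\{x\in X:d(c,x)\in I_e\}\bigr| .
$$
The intervals $I_e$ cover $\Lambda_c$. In an inclusion-minimal subfamily that covers $\Lambda_c$, no integer lies in three intervals. Summing the inequality over this subfamily gives $|\Lambda_c|\le10K/b$. ∎

Next we order the sources. A walk around the tree $R$ is a sequence of $2K-1$ vertices of $X$. After the first occurrence of each $x$, insert in stream order all outer vertices whose smallest neighbour is $x$. The resulting sequence contains every vertex, has fewer than $2n$ entries, and has consecutive entries at distance at most 3.

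We do not store this sequence. In one pass we count the vertices inserted after each $x\in X$. In each later pass, $K$ running counters then give the position of an outer vertex at the end of its list. This takes $O(K\log n)$ bits. We cut the sequence into at most $b$ *segments* of at most $L=\lceil2n/b\rceil$ entries each. All segments are processed in parallel.

Call a function $X\to\{0,\dots,2n\}$ *smooth* if its values at the two ends of each edge of $R$ differ by at most 4. A smooth function can be stored in $O(K+\log n)$ bits, as one value together with the differences along $R$.

**Lemma 9.** *Let $c$ be the first vertex of a segment. The distances from $c$ to all vertices of $X$ can be computed in $O(1+K/b)$ passes with $O(K+\log n)$ additional bits.*

*Proof.* We maintain upper bounds $g(x)\ge d(c,x)$, initially all equal to $n$. To *relax* a pair $xy$ with length $\lambda$ is to replace $g(x)$ by $\min\{g(x),g(y)+\lambda\}$, and symmetrically for $g(y)$. After every change to $g$, we relax the edges of $F$ with their recorded lengths, and the edges of $R$ with length 2, until nothing changes. This keeps $g$ smooth.

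In the first pass we set $g$ to its correct value, 0 or 1, on the ports of $c$. In each later pass we relax every link that appears.

Consider a shortest path from $c$ to some $x\in X$, viewed as a sequence of links. If one of these links is not an edge of $F$, then its far end lies in $Y$. These far ends have distinct distances from $c$, so by Lemma 8 there are at most $10K/b$ such links. Each later pass extends the prefix of the path on which $g$ is correct across at least one of them, and then across all edges of $F$ that directly follow it. ∎

Now fix a segment $v_1,\dots,v_\ell$ and put $c=v_1$. We store the smooth function $d(c,\cdot)$ on $X$. Together with $Y$, it determines the *potential*
$$
\phi(x)=\bigl|\{1,\dots,d(c,x)\}\setminus\Lambda_c\bigr|\qquad(x\in X).
$$
A link of length $\lambda$, traversed from $y$ to $x$, has *delay* $\rho=\lambda+\phi(y)-\phi(x)$. The search from $v_i$ will reach $x$ in pass number
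$$
T_i(x)=4i+d(v_i,x)-\phi(x).
$$

**Lemma 10.** *The following statements hold.*

1. *For $x\in X$, we have $4\le T_1(x)<T_2(x)<\dots<T_\ell(x)\le 7L+10K/b$.*
2. *If $x,y\in X$ and $d(x,y)\le2$, then $|T_i(x)-T_i(y)|\le4$.*
3. *Every delay lies in $\{0,\dots,4\}$. If a link from $y$ to $x$ has delay 0, then $xy$ is an edge of $F$, the link has length $d(x,y)$, and $d(c,y)<d(c,x)$.*
4. *A link from $y$ to $x$ with delay $\rho$ satisfies $T_i(x)\le T_i(y)+\rho$. If $x$ is not a port of $v_i$, then equality holds for some link into $x$.*

*Proof.* By Lemma 8, $0\le d(c,x)-\phi(x)\le10K/b$. Together with $|d(v_{i+1},x)-d(v_i,x)|\le3$, this gives item 1. We also have
$$|\phi(x)-\phi(y)|\le|d(c,x)-d(c,y)|\le d(x,y),$$
which gives item 2 and the range of the delays.

Suppose that a link of length $\lambda$ from $y$ to $x$ has delay 0, so $\phi(x)-\phi(y)=\lambda$. Then $d(c,x)=d(c,y)+\lambda$ and $d(x,y)=\lambda$. Moreover, none of the integers $d(c,y)+1,\dots,d(c,x)$ belongs to $\Lambda_c$. In particular $x\notin Y$, so $xy$ is an edge of $F$. This proves item 3.

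The inequality in item 4 is the triangle inequality $d(v_i,x)\le d(v_i,y)+\lambda$. It is tight for the last link of a shortest path from $v_i$ to $x$. ∎

The state of the whole segment at time $t$ is the single function
$$
f_t(x)=|\{i:T_i(x)\le t\}|\qquad(x\in X).
$$
By item 1 of Lemma 10, $T_i(x)\le t$ if and only if $i\le f_t(x)$. Also, $f_t=0$ for $t\le3$, and $f_t(x)-f_{t-1}(x)\in\{0,1\}$. For an edge $xy$ of $R$, item 2 gives $f_t(x)\le f_{t+4}(y)\le f_t(y)+4$. Hence $f_t$ is smooth.

**Lemma 11.** *Given $f_{t-4},\dots,f_{t-1}$, we can compute $f_t$ in one pass with $O(K+\log n)$ additional bits.*

*Proof.* Let $i(x)=f_{t-1}(x)+1$. We must find the vertices $x$ with $i(x)\le\ell$ and $T_{i(x)}(x)\le t$. By item 4 of Lemma 10, these are exactly the vertices with $i(x)\le \ell$ that satisfy one of the following conditions.

- (a) The vertex $x$ is a port of $v_{i(x)}$, and $T_{i(x)}(x)\le t$.
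- (b) Some link from a vertex $y$ to $x$ has delay $\rho\ge1$, and $f_{t-\rho}(y)\ge i(x)$.
- (c) Some link from a vertex $y$ to $x$ has delay 0, and $f_t(y)\ge i(x)$.

We keep one bit per vertex of $X$ to mark it when a condition is found to hold.

For a port $x$ of $v_i$, the distance $d(v_i,x)$ is 0 or 1, so $T_i(x)$ is known. Thus we can test (a) from memory if $v_{i(x)}\in X$, and at the end of the list of $v_{i(x)}$ otherwise. We test (b) whenever a link appears, in both directions.

After the pass, we test (c) for the vertices $x$ in order of increasing $d(c,x)$. By item 3 of Lemma 10, the links needed for this are stored in $F$, and $f_t(y)$ is already final when we consider $x$. ∎

**Theorem 12.** *For every integer $b\ge\log n$, Diameter $[k]$ can be solved in the AL model using $O(1+n/b)$ passes and $O(b(k+\log n))$ bits of memory. On arbitrary graphs, Diameter can be solved in the EA model using $O(1+n/b)$ passes and $O(bn)$ bits.*

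*Proof.* We compute $X$, $R$, $F$, $Y$ and the counters in a constant number of passes. For all segments in parallel, we apply Lemma 9, and then Lemma 11 for $t=1,2,\dots,\lfloor 7L+10K/b\rfloor+1$. This takes $O(1+n/b)$ passes. Each segment keeps its six most recent functions $f_{t-5},\dots,f_t$. The total memory is $O(Kb+K\log n+b(K+\log n))=O(b(k+\log n))$.

These six functions reveal $T_i(x)$, and hence $d(v_i,x)$, whenever $t-4\le T_i(x)\le t$. So the distance from each $v_i$ to each $x\in X$ is known at some point.

Now let $w\ne v_i$ be outer, and let $t=\max_{x\in N(w)}T_i(x)$. By item 2 of Lemma 10, all values $T_i(x)$ with $x\in N(w)$ lie in $[t-4,t]$. In pass $t+1$, at the end of the list of $w$, we can therefore evaluate
$$d(v_i,w)=1+\min_{x\in N(w)}d(v_i,x).$$
Accordingly, at the end of every list of an outer vertex $w$, we evaluate this expression for every $i$ for which all its terms are currently known. We skip the index with $v_i=w$, which we recognize from the position of $w$. Every distance in $G$ is found in this way, and we output the largest.

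For the second statement, take $X=V$. There are no outer vertices and the links are the edges of $G$, so the algorithm never uses the grouping of the stream into lists. The graph is connected exactly when $R$ is a spanning tree. ∎

### 3.2 Minimal neighbourhoods

When $n$ is exponential in $k$, there is room for a table of all links, which takes $O(k^2)$ bits and is built in the first pass. On the other hand, we can no longer afford to treat every outer vertex as a source.

Call a family of neighbourhoods of outer vertices *representative* if the neighbourhood of every outer vertex contains a member of the family.

**Lemma 13.** *Let $\mathcal A$ and $\mathcal B$ be representative families. The diameter of $G$ is the largest of the numbers $d(x,y)$, $1+d(A,x)$ and $2+d(A,B)$, over $x,y\in X$, $A\in\mathcal A$ and $B\in\mathcal B$.*

*Proof.* By (1), each of these numbers is a distance in $G$, unless $A$ and $B$ come from the same vertex. In that case the number is 2, which is at most the diameter because $G$ is not complete. Conversely, replacing a neighbourhood by a nonempty subset cannot decrease the expressions in (1). ∎

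The set $X$ may have $2k$ vertices, which would square the number of possible neighbourhoods. We therefore shrink the ground set while reading the stream.

For each $x\in X$, count its outer neighbours whose lists have ended. When this count reaches $k+1$, declare $x$ *heavy* and give it the next unused number from $1,2,\dots$. An outer vertex is *regular* if all its neighbours are already heavy when its list begins, and *exceptional* otherwise. Restarting the counters gives the same classification and numbering in every pass.

**Lemma 14.** *There are at most $k$ heavy vertices and at most $2k(k+1)$ exceptional vertices.*

*Proof.* A heavy vertex has degree more than $k$, so it belongs to every vertex cover of size at most $k$. Each exceptional vertex increases a counter whose value is at most $k$, and there are at most $2k$ counters. ∎

We can thus regard the neighbourhood of a regular vertex as a subset of $[k]$.

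Split $[k]$ into two parts, of sizes $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$. The subsets of a $j$-element set can be partitioned into $W_j$ chains under inclusion [5]. Fix such a partition for each of the two parts. A chain $A_1\subset A_2\subset\cdots$ from the first part and a chain $A'_1\subset A'_2\subset\cdots$ from the second define a *grid* $\Gamma=\{A_i\cup A'_j\}_{i,j}$. The grids partition the subsets of $[k]$. The rows and columns of $\Gamma$ are its *lines*, and $u_\Gamma$ is their number.

**Lemma 15.** *We have $u_\Gamma\le k+2$ and $\sum_\Gamma u_\Gamma=O(W_k)$. An antichain in a grid meets each line at most once, and it is determined by the set of lines that it meets.*

*Proof.* The two chains have at most $k_1+1$ and $k_2+1$ members. Summing over all pairs of chains gives
$$\sum_\Gamma u_\Gamma=2^{k_1}W_{k_2}+2^{k_2}W_{k_1}=O(2^k/\sqrt k).$$
We have $A_i\cup A'_j\subseteq A_{i'}\cup A'_{j'}$ exactly when $i\le i'$ and $j\le j'$. So the members of an antichain lie in distinct rows and distinct columns, and their columns decrease as their rows increase. This determines which row is paired with which column. ∎

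For a grid $\Gamma$, let $\mathcal A_\Gamma$ consist of the inclusion-minimal sets among the neighbourhoods of regular vertices that lie in $\Gamma$ and have been seen so far in the current pass. This antichain can be updated whenever a list ends. At the end of a pass, these antichains and the neighbourhoods of the exceptional vertices together form a representative family.

Let $n_\Gamma$ be the total number of regular vertices whose neighbourhood lies in $\Gamma$. Put $\theta=\lceil W_k/\mu\rceil$ and define
$$
\operatorname{cost}(\Gamma)=\frac{u_\Gamma}{\theta}+|\mathcal A_\Gamma|\log(2\theta),\qquad
\operatorname{cap}(\Gamma)=\frac{u_\Gamma}{\theta}+\min\{n_\Gamma,u_\Gamma\}\log(2\theta).
$$
The cost changes during a pass. The cap is fixed and is used only in the analysis. Fix an order of the grids. A *window* is a set of consecutive grids, and its cost and cap are the sums over its grids.

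**Lemma 16.** *At all times $\operatorname{cost}(\Gamma)\le\operatorname{cap}(\Gamma)=O(k^2)$. Moreover, $\sum_\Gamma\operatorname{cap}(\Gamma)=O(\Phi)$. The antichains of a window $J$ can be stored in $O(\operatorname{cost}(J)+k)$ bits.*

*Proof.* The first statement follows from Lemma 15 and $\theta\le2^k$. For the second, use $W_k/\mu\le\theta\le2W_k/\mu$ to obtain
$$
\sum_\Gamma\operatorname{cap}(\Gamma)\le \frac{O(W_k)}{\theta}+\min\{n,O(W_k)\}\log(2\theta)=O\Bigl(\mu\log\frac{2W_k}{\mu}\Bigr).
$$

For the third, store the two ends of $J$ in $O(k)$ bits, and number the lines of its grids consecutively. Suppose there are $u$ lines and the antichains have $a$ members in total. By Lemma 15, it suffices to store the $2a$ lines that they meet. We store the gaps between these lines. A gap $\gamma$ is written as $\lfloor\gamma/\theta\rfloor$ in unary, followed by $\gamma\bmod\theta$ in binary. The gaps sum to at most $u$, so this takes $O(u/\theta+a\log(2\theta))$ bits. ∎

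**Theorem 17.** *Diameter $[k]$ can be solved in the AL model using one pass and $O(\Phi+k\log n)$ bits of memory.*

*Proof.* We build $X$ and the table of links. If $n\le2^{k/2}$, we also store the neighbourhood of every outer vertex. The table and the neighbourhoods take $O(k^2+nk)=O(\Phi)$ bits.

Otherwise, we store the antichains of all grids and the neighbourhoods of all exceptional vertices. By Lemmas 14 and 16 and Observation 5, these and the table take $O(\Phi+k^3)=O(\Phi)$ bits.

In both cases we end with a representative family. We apply Lemma 13 with this family as both $\mathcal A$ and $\mathcal B$. ∎

**Theorem 18.** *Let $n>2^{k/2}$ and $s\ge k\log n$. Then Diameter $[k]$ can be solved in the AL model using $O(1+\Phi/s)$ passes and $O(s)$ bits of memory.*

*Proof.* Since $k^2\le2s$, we can keep the table of links in memory. We work in rounds of two passes. The first pass of a round collects a part of a representative family $\mathcal A$. The second evaluates $2+d(A,N(v))$ for each collected set $A$ and each outer vertex $v$. The numbers $d(x,y)$ and $1+d(A,x)$ are evaluated from memory. By Lemma 13, with $\mathcal B$ the family of all neighbourhoods of outer vertices, the largest number found over all rounds is the diameter.

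We collect the neighbourhoods of exceptional vertices $\lceil s/k\rceil$ at a time, in stream order. This takes $O(1+k^3/s)=O(1+\Phi/s)$ rounds.

To collect antichains, we start a round with the window of all grids that are not yet finished. At the start of the pass and after each list, we apply the following rule for as long as possible:

> If the window without its last grid has cost at least $s$, remove the last grid from the window and discard its antichain.

The window never becomes empty. Whenever the rule does not apply, the cost of the window is $s+O(k^2)=O(s)$, and one list adds only $O(k)$ to it. So the antichains fit in $O(s)$ bits by Lemma 16. The grids that remain at the end of the pass were in the window throughout, so their antichains are correct. We declare these grids finished.

If no grid was removed, this is the last round. Otherwise, the final window had cost at least $s$ just after the last removal, so its cap is at least $s$. The final windows of different rounds are disjoint. By Lemma 16, there are $O(1+\Phi/s)$ rounds. ∎

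We can now assemble the main result.

*Proof of Theorem 1.* Let $s\ge k\log n$. If $n\le2^{k/2}$, apply Theorem 12 with $b=\lceil s/k\rceil$. It uses $O(s)$ bits and $O(1+nk/s)=O(1+\Phi/s)$ passes. If $n>2^{k/2}$, apply Theorem 18. So there is a constant $C_1$ such that $O(s)$ bits and $C_1(1+\Phi/s)$ passes always suffice.

For $p\ge2C_1$, take $s=\max\{k\log n,\,2C_1\Phi/p\}$. The number of passes is then at most $C_1+p/2\le p$. For $p<2C_1$, use Theorem 17. ∎

**Remark.** The same bounds hold if temporary space is counted. An adjacency query to $F$ is answered by nested searches in $F_2$ and $F_h$, using $O(K\log K)$ bits. Smooth functions are decoded one at a time, and distances within $X$ are recomputed from the table of links when needed. For the explicit chain partition of [5], the chain containing a given set can be found in $O(k)$ bits, so grids and lines can be numbered by enumeration. Any updated encoding can be written next to the old one.

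## 4 Lower Bounds for Diameter

We reduce from Disjointness. In the AL model, a player who reveals a vertex must know all of its edges. Hence no edge between a vertex of Alice and a vertex of Bob may depend on the input. The following construction respects this, while letting each pair of test vertices check its own index.

Fix positive integers $r,q,g$ with $g\le W_r$. Let $Z$ be a set of $r$ vertices, and let $\mathcal S$ be a family of $g$ distinct subsets of $Z$ of size $\lfloor r/2\rfloor$. Alice and Bob hold strings $x$ and $y$ of length $gq^2$, indexed by $\mathcal S\times[q]\times[q]$.

The graph $G_{x,y}$ has a clique
$$X=Z\cup\{\alpha_0,\dots,\alpha_q\}\cup\{\beta_0,\dots,\beta_q\}.$$
All other vertices form an independent set. For $S\in\mathcal S$ and $i,j\in[q]$, this set contains vertices $a_{S,i}$ and $b_{S,j}$ with
$$
\begin{aligned}
N(a_{S,i})&=S\cup\{\alpha_0,\beta_i\}\cup\{\alpha_{j'}: j'\in[q],\ x_{S,i,j'}=0\},\\
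N(b_{S,j})&=(Z\setminus S)\cup\{\beta_0,\alpha_j\}\cup\{\beta_{i'}: i'\in[q],\ y_{S,i',j}=0\}.
\end{aligned}
$$
It may also contain any number of *padding* vertices, each adjacent to all of $X$. So $G_{x,y}$ is a split graph, and $X$ is a vertex cover of size $r+2q+2$.

**Lemma 19.** *The graph $G_{x,y}$ has diameter 2 if the answer to Disjointness is YES, and diameter 3 otherwise. A $p$-pass AL algorithm that distinguishes these two cases with error probability at most $1/3$ uses $\Omega(gq^2/p)$ bits of memory.*

*Proof.* Every vertex outside the clique has a neighbour in it, and the graph is not complete. So the diameter is 2 or 3, and only two vertices outside $X$ can be at distance 3.

A padding vertex shares a neighbour with every other vertex outside $X$. Two $a$-vertices share $\alpha_0$, and two $b$-vertices share $\beta_0$. If $S\ne S'$, then $S\setminus S'$ is nonempty because $|S|=|S'|$. So $a_{S,i}$ and $b_{S',j}$ share a neighbour in $Z$.

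It remains to consider $a_{S,i}$ and $b_{S,j}$. Their only possible common neighbours are $\alpha_j$ and $\beta_i$. The first is a common neighbour exactly when $x_{S,i,j}=0$, and the second exactly when $y_{S,i,j}=0$. Hence these two vertices are at distance 3 if and only if $x_{S,i,j}=y_{S,i,j}=1$.

Give all $b$-vertices and $\beta$-vertices to Bob, and all other vertices to Alice. An edge that depends on $x$ joins two of Alice's vertices, and an edge that depends on $y$ joins two of Bob's. Each player can therefore produce the adjacency lists of their own vertices. They simulate $p$ passes by sending the memory state at most $2p-1$ times. The bound follows from Proposition 6. ∎

It remains to choose the parameters.

*Proof of Theorem 2.* We first prove the bound for $k\ge8$ and $n\ge2k$. Put $\eta=\log(2W_k/\mu)$, so that $1\le\eta\le k$ and $\Phi=\mu\eta$. Choose
$$
q=\lceil\eta/8\rceil,\qquad r=k-2q-2,\qquad g=\Bigl\lceil\frac{\mu}{32q}\Bigr\rceil .
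$$
Then $|X|=k$. Also $2q\le\eta/4+2\le k/2$, so $r\ge2$. From $W_{j+1}\le2W_j$ we get
$$
W_r\ge W_k\,2^{-2q-2}\ge W_k\,2^{-\eta-4}=\mu/32,
$$
and hence $g\le W_r$. Without padding, the number of vertices is
$$
k+2gq\le k+\frac{\mu}{16}+2q\le\frac{3k}{2}+\frac n{16}\le n .
$$
We pad the graph to exactly $n$ vertices. Since $gq^2\ge\mu q/32\ge\Phi/256$, Lemma 19 gives the bound.

Now let $16\le k\le n<2k$. We use the same construction with $k'=\lfloor n/2\rfloor$, for which $8\le k'\le k$ and $n\ge 2k'$. For large $n$ we have $n\le2^{k'/2}$. So Observation 5 gives $\Phi(n,k')=\Omega(n^2)$, whereas $\Phi(n,k)\le n^2$. The bound follows. ∎

*Proof of Corollary 3.* Let $C_2$ be the constant hidden in Theorem 1, and put $C=2C_2$. With $p=\lceil 2C_2\Phi/s\rceil$ passes, that theorem uses at most $s$ bits. Conversely, one pass is always needed, and $\Omega(\Phi/s)$ passes are needed by Theorem 2. For $k<16$ we have $\Phi=O(1)$, so the first of these two bounds suffices. ∎

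*Proof of Theorem 4.* Suppose the EA algorithm of Theorem 12 uses at most $C_3(1+n/b)$ passes. For $p\ge2C_3$, run it with $b=\lceil\max\{\log n,\,2C_3n/p\}\rceil$. For $p<2C_3$, store the adjacency matrix. The lower bound is Theorem 2 with $k=n$. ∎

## 5 Conclusion

We determined the pass complexity of Diameter $[k]$ in the AL model, up to a constant factor, for all $n$ and $k$ and all memory sizes $s\ge Ck\log n$. In this range, neither randomization nor a given vertex cover changes it by more than a constant factor. In particular, an exponential dependence on $k$ is unavoidable, and the optimal one-pass memory is $\Theta(2^k/\sqrt k)$ bits for $W_k\le n\le2^{W_k/k}$.

We close with three questions.

- What happens with fewer than $k\log n$ bits? We do not show that the additive term in Theorem 1 is necessary, and our algorithms do not work in that range.
- What is the optimal trade-off in terms of $n$ and $k$ in the EA model? Theorem 4 answers this only for $k=\Theta(n)$.
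- What is the optimal trade-off for graphs with a modulator of size $k$ to $\ell$ disjoint cliques, the other tractable case of [23]? Theorem 2 does not apply directly, because our construction has many vertices outside its clique.

## References

1. A. Abboud, K. Censor-Hillel, S. Khoury. Near-linear lower bounds for distributed distance computations, even in sparse networks. DISC 2016.
2. A. Abboud, V. Vassilevska Williams, J. R. Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. SODA 2016.
3. I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.* 9, 1993.
4. K. Bringmann, S. Krinninger. A note on hardness of diameter approximation. arXiv:1705.02127.
5. N. G. de Bruijn, C. van Ebbenhorst Tengbergen, D. Kruyswijk. On the set of divisors of a number. *Nieuw Arch. Wiskunde* 23, 1951.
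6. J. F. Buss, J. Goldsmith. Nondeterminism within P. *SIAM J. Comput.* 22, 1993.
7. R. Campbell, M. Distel, J. P. Gollin, D. J. Harvey, K. Hendrey, R. Hickingbotham, B. Mohar, D. R. Wood. Graphs of linear growth have bounded treewidth. arXiv:2210.13720.
8. Y.-J. Chang, M. Farach-Colton, T.-S. Hsu, M.-T. Tsai. Streaming complexity of spanning tree computation. STACS 2020.
9. R. Chitnis, G. Cormode. Towards a theory of parameterized streaming algorithms. IPEC 2019.
10. R. Chitnis, G. Cormode, M. Hajiaghayi, M. Monemizadeh. Parameterized streaming: maximal matching and vertex cover. SODA 2015.
11. S. Fafianie, S. Kratsch. Streaming kernelization. MFCS 2014.
12. S. Frischknecht, S. Holzer, R. Wattenhofer. Networks cannot compute their diameter in sublinear time. SODA 2012.
13. M. R. Henzinger, P. Raghavan, S. Rajagopalan. Computing on data streams. In *External Memory Algorithms*, DIMACS, 1998.
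14. S. Holzer, R. Wattenhofer. Optimal distributed all pairs shortest paths and applications. PODC 2012.
15. G. Hoppenworth, G. Z. Li, S. Mahabadi, J. Tarnawski. Semi-streaming reachability and shortest paths in $n^{1/3+o(1)}$ passes. arXiv:2611.05061.
16. Q.-S. Hua, H. Fan, L. Qian, M. Ai, Y. Li, X. Shi, H. Jin. Brief announcement: A tight distributed algorithm for all pairs shortest paths and applications. SPAA 2016.
17. D. B. Johnson. Efficient algorithms for shortest paths in sparse networks. *J. ACM* 24, 1977.
18. B. Kalyanasundaram, G. Schnitger. The probabilistic communication complexity of set intersection. *SIAM J. Discrete Math.* 5, 1992.
19. G. O. H. Katona. On a conjecture of Erdős and a stronger form of Sperner's theorem. *Studia Sci. Math. Hungar.* 1, 1966.
20. D. J. Kleitman. On a lemma of Littlewood and Offord on the distribution of certain sums. *Math. Z.* 90, 1965.
21. D. J. Kleitman. On Dedekind's problem: the number of monotone Boolean functions. *Proc. Amer. Math. Soc.* 21, 1969.
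22. F. Le Gall, F. Magniez. Sublinear-time quantum computation of the diameter in CONGEST networks. PODC 2018.
23. J. J. Oostveen, E. J. van Leeuwen. Parameterized complexity of streaming diameter and connectivity problems. *Algorithmica*, 2024. Also IPEC 2022 and arXiv:2207.04872.
24. D. Peleg, L. Roditty, E. Tal. Distributed algorithms for network diameter and girth. ICALP 2012.
25. A. A. Razborov. On the distributional complexity of disjointness. *Theoret. Comput. Sci.* 106, 1992.
26. L. Roditty, V. Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. STOC 2013.
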